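\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\centerline{\Large\bf The equation of state of Born-Infeld radiation}
\vskip .1in
\centerline{\Large\bf in an expanding universe}
\vskip .5in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf\large Abstract}
\vskip .2in
\noindent
In this paper I derive an equation of state for short wavelength Born-Infeld radiation without the usual
approximation $\av{f(E^2)}\simeq f(\av{E^2})$. The radiation is assumed to consist of any finite number of crossing
wave trains with widely separated wavelengths. No symmetry, waveform or polarization is imposed, and the
amplitudes need not be small. I show that such radiation can be averaged exactly. If the mean field vanishes and
the mean stress is isotropic then, in Born-Infeld units,
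\[
(4+\rho-3P)^2=16(1+\rho)(1-P)^3 .
\]
It follows that $w=P/\rho$ tends to zero in the early universe, where $a\propto t^{2/3}$, even though
$\av{E^2}\simeq\av{B^2}$ at late times. The usual approximation gives $w\simeq1/3$ at all times.

I also construct isotropic radiation of this type at every density, to leading order in the wavelengths.
For two opposed trains I give exact solutions, which have $\av{D^2}=\av{B^2}$ at all times and $w\to-1/3$ as $a\to0$.

\section{Introduction}
Nonlinear electromagnetic fields have often been proposed as a way of changing the early history of a radiation
filled universe \cite{DeL,No}. Born-Infeld theory \cite{BI} is a natural candidate. Like other causal theories it obeys
the strong energy condition \cite{RT}, so it cannot produce a bounce, but it may still alter the rate of expansion.
To decide whether it does, a nonlinear function of a rapidly oscillating field has to be averaged.

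Vollick \cite{Vo} did this by combining the Tolman-Ehrenfest averages \cite{TE} with the approximation
\begin{equation}
\av{f(E^2)}\simeq f(\av{E^2}) ,
\label{fact}
\end{equation}
omitting the invariant $\vec E\cdot\vec B$ from the Lagrangian. He found that $w=P/\rho$ never departs appreciably from $1/3$
if $\av{E^2}\simeq\av{B^2}$ today. Averaging of the same kind has been used in comparisons with observations \cite{BLM}.
A recent refinement, applied to quadratic Lagrangians, includes the fluctuations of $\vec E\cdot\vec B$ but not those of
$B^2-E^2$ \cite{CNBF}. The photon gas of \cite{AM} also has $w=1/3$, but the interaction between the photons is neglected there.

Exact averages are known for oscillations in one space dimension. Carter and Vilenkin \cite{CV} found the equation of
state of a wiggly string, and Brenier \cite{Br} described the averages of plane Born-Infeld waves by taking the energy
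and momentum densities as independent variables. In three dimensions the averages of these variables at a fixed time
were studied in \cite{MP}. These results do not give the pressure of radiation that travels in many directions.

In this paper I carry out the average in three dimensions for crossing wave trains of widely separated
wavelengths, using the complete Born-Infeld Lagrangian. I show that the only effect of each train is to add a term
$\mu\,k_\mu k_\nu$ to the matrix in the Born-Infeld determinant, where $k_\mu$ is normal to the wave fronts.
If the mean field vanishes, the mean energy-momentum tensor then satisfies
\begin{equation}
4-T^\mu{}_\mu=4\sqrt{\det(\delta^\mu_\nu-T^\mu{}_\nu)}
\label{main}
\end{equation}
in any spacetime and for any number of trains. In an isotropic universe this gives $\rho(a)$ and $P(a)$ in closed form,
and the radiation behaves like dust at early times. To my knowledge (\ref{main}) is the first equation of state for
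Born-Infeld waves in three dimensions that includes their interaction to all orders.

I also give exact solutions that meet the late time condition of \cite{Vo} and have $w\to-1/3$.

Three ideas are borrowed. The use of weak limits and nested layers is due to Murat and Tartar \cite{Ta}.
Waves are replaced by null dusts, as in the high frequency limit of general relativity \cite{Bu}. Wiggles are
represented by an extra term in a determinant, as can be done for a string \cite{CV,Ni}.

\section{Born-Infeld Electrodynamics}
I will use the signature $(-+++)$ and set the limiting field strength equal to one ($2b^2=1$ in \cite{Vo}).
The Lagrangian is
\begin{equation}
L=1-\sqrt{\det(g+F)/\det g}=1-\sqrt{1+B^2-E^2-(\vec E\cdot\vec B)^2}\; .
\label{L}
\end{equation}
With $\vec S=\vec D\times\vec B$, the energy density and the constitutive relations are \cite{BI,Br}
\begin{equation}
h\equiv1+\rho=\sqrt{1+D^2+B^2+S^2},\quad
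\vec E=\frac{\vec D+\vec B\times\vec S}{h},\quad
\vec H=\frac{\vec B-\vec D\times\vec S}{h}.
\label{const}
\end{equation}
For the metric $ds^2=-dt^2+a(t)^2d\vec x^{\,2}$ the fields $\vec D$ and $\vec B$ are divergence free and
\begin{equation}
\partial_t(a^2\vec D)=a\vec\nabla\times\vec H,\qquad
\partial_t(a^2\vec B)=-a\vec\nabla\times\vec E .
\label{max}
\end{equation}
The stress is $T_{ij}=(\vec E\cdot\vec D+\vec H\cdot\vec B-\rho)\delta_{ij}-E_iD_j-H_iB_j$, so that
$P=\frac13T_{ii}$ satisfies
\begin{equation}
\rho-3P=\frac{2(\rho^2-S^2)}{1+\rho}
\label{trace}
\end{equation}
at each point. For weak fields $\rho^2-S^2\simeq\frac14(B^2-E^2)^2+(\vec E\cdot\vec B)^2$.
When $\av{E^2}=\av{B^2}$ the departure from $w=1/3$ therefore comes from fluctuations, which (\ref{fact}) discards.

To describe averaged fields I will need a larger set of variables. Let $k_1,\dots,k_n$ be covectors, let
$\mu_1,\dots,\mu_n\geq0$, and define the matrices
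\begin{equation}
s=g+\sum_i\mu_i\,k_ik_i^T,\qquad K=s+F,\qquad \Pi=\Delta K^{-1},
\label{K}
\end{equation}
where $\Delta=\sqrt{\det K/\det g}$. The symmetric and antisymmetric parts of $\Pi^{\mu\nu}$ will be denoted by
$\Theta^{\mu\nu}$ and $\Omega^{\mu\nu}$. I will call $(F,k_i,\mu_i)$ an {\em $n$-beam state} if $\det K<0$ and
\begin{equation}
\Theta(k_i,k_i)=0,\qquad i=1,\dots,n .
\label{null}
\end{equation}
The $n$-beam equations, for a field of such states, are
\begin{equation}
dF=0,\quad \nabla_\mu\Omega^{\mu\nu}=0,\quad dk_i=0,\quad \nabla_\mu J_i^\mu=0,\qquad J_i\equiv\mu_i\Theta k_i ,
\label{beam}
\end{equation}
and the energy-momentum tensor is
\begin{equation}
T^{\mu\nu}=g^{\mu\nu}-\Theta^{\mu\nu}.
\end{equation}
All of these follow from the Lagrangian $1-\Delta$ with $k_i=d\phi_i$. For $n=0$ this is Born-Infeld theory, and
$\Theta$ is the inverse metric that governs the propagation of wave fronts (see \cite{Gi}).
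The rest of this section collects the properties of beam states that will be used.

First take the divergence of $\Delta\delta^\mu_\nu=\Theta^{\mu\lambda}s_{\lambda\nu}+\Omega^{\mu\lambda}F_{\lambda\nu}$
and use $2\nabla_\nu\Delta=\Pi^{\mu\lambda}\nabla_\nu K_{\lambda\mu}$. If $dF=0$ the derivatives of $F$ cancel.
If also $dk_i=0$ then, by (\ref{null}), what remains is
\begin{equation}
\nabla_\mu T^\mu{}_\nu=F_{\lambda\nu}\nabla_\mu\Omega^{\mu\lambda}+\sum_ik_{i\nu}\nabla_\mu J_i^\mu .
\label{noether}
\end{equation}
Thus $T^{\mu\nu}$ is conserved on solutions of (\ref{beam}).

Next choose any orthonormal frame, with time covector $\xi$, and set $h=-\Theta(\xi,\xi)=1+\rho$ and $V=\Pi^T\xi$.
The time component of $V$ is $-h$, and its spatial part will be written as $\vec V$. Let $K_3$ and $s_3$ be the
spatial blocks of $K$ and $s$. Since $s_3\geq1$ as a quadratic form, Cramer's rule gives
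\begin{equation}
h\Delta=\det K_3=\det s_3+\vec B\cdot s_3\vec B\geq1 ,
\label{hD}
\end{equation}
so $h>0$. The identity $\Delta\Theta=\Pi s\Pi^T$ shows that $\Theta$ has the same signature as $s$. It therefore has three
positive directions and, since $h>0$, it is Lorentzian. Contracting the same identity twice with $\xi$ gives
\begin{equation}
\left(h-\tfrac12\Delta\right)^2=\tfrac14\Delta^2+|\vec V|^2+\sum_i\mu_i(k_i\cdot V)^2 .
\label{cone}
\end{equation}
This relation is algebraic and would also hold for negative $\mu_i$. For $\mu_i\geq0$ it implies $h\geq\Delta$, so that
\begin{equation}
h\geq1,\qquad h^{-1}\leq\Delta\leq h .
\label{bounds}
\end{equation}

Finally, a bound on $h$ bounds all of $K$ and $\Pi$. Equation (\ref{hD}) bounds $K_3$. Equation (\ref{cone}) bounds
$\Pi^T\xi$ and, on replacing $F$ by $-F$, it bounds $\Pi\xi$. The other entries of $K$ are found from
$K\Pi\xi=K^T\Pi^T\xi=\Delta\xi$ by dividing by $h$. Then $\Pi=-\adj K/\Delta$ is bounded as well.

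\section{Cosmologies with Born-Infeld Radiation}
In this section I will first average the radiation in an arbitrary smooth spacetime and then specialize to cosmology.
As in \cite{Vo}, the metric is taken to respond only to the averaged energy-momentum tensor.

The average $\av{\;}$ is taken over a small fixed region of spacetime, in the limit in which a wavelength $\epsilon$
goes to zero. In other words it is a weak limit. Bounded quantities have such limits along a subsequence, which I will
always assume has been chosen. A bounded quantity will be called {\em slow} if it converges pointwise (almost everywhere).
If $X$ is slow and $Y$ is bounded then
\begin{equation}
\av{XY}=\av X\av Y .
\label{slow}
\end{equation}
This is exact, and it is the only factorization that will be used.

Consider a family of $C^1$ solutions of (\ref{beam}) that oscillate across the level surfaces of a smooth function $\phi$,
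with $k=d\phi\neq0$. I will make the following assumptions.
\begin{itemize}
\item[(i)] The quantities $h,k_i,\mu_i$ are bounded independently of $\epsilon$.
\item[(ii)] The surfaces are wave fronts that cross the beams already present. That is, $\Theta(k,k)\to0$ pointwise and each
$|\Theta(k,k_i)|$ is bounded away from zero.
\item[(iii)] The derivatives of $F,k_i,\mu_i$ along the surfaces are bounded independently of $\epsilon$.
\end{itemize}
Condition (iii) holds for fields of the form $U(x,\phi/\epsilon)$ with $\partial_xU$ bounded. The dependence on the
second argument can be periodic or random, and of any amplitude.

Equations (\ref{beam}) and $\nabla_\mu\Theta^{\mu\nu}=0$ express the derivatives of
\begin{equation}
k\wedge F,\qquad \Pi k,\qquad \Pi^Tk,\qquad k\wedge k_i,\qquad k\cdot J_i
\label{normal}
\end{equation}
across the surfaces in terms of derivatives along them and bounded terms. All first derivatives of these quantities are
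therefore bounded, and they are slow by the Arzel\`a-Ascoli theorem. By a {\em wave train} I will mean any family of
$n$-beam fields, smooth or not, for which (i) and (ii) hold and the quantities (\ref{normal}) are slow.
The central result is the following.

\begin{quote}\em
The average of a wave train of $n$-beam states is an $(n+1)$-beam state with $k_{n+1}=k$. Its
$F$, $\Pi$ and $T$, and its $k_i$ and $J_i$ for $i\leq n$, are the averages of the original ones.
\end{quote}

To show this, choose a basis of covectors $(k,e^1,e^2,e^3)$ in which $\det g=-1$. The index $0$ will refer to $k$, not to
time, and $I,J=1,2,3$. Write
\begin{equation}
K=\begin{pmatrix}e&u^T\\ v&A\end{pmatrix},\qquad
\Pi=\begin{pmatrix}\eta&r^T\\ l&C\end{pmatrix},\qquad
k_i=\begin{pmatrix}\psi_i\\ q_i\end{pmatrix},
\end{equation}
where $A$ and $C$ are $3\times3$ matrices. From (\ref{normal}), $F_{IJ}$, $l$, $r$ and $q_i$ are slow, and by (ii) $\eta\to0$.
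Hence $\Theta(k,k_i)=\eta\psi_i+\frac12(l+r)\cdot q_i$ is slow. It follows that $\mu_i=k\cdot J_i/\Theta(k,k_i)$ is slow,
and so is
\[
A_{IJ}=g_{IJ}+F_{IJ}+\sum_i\mu_iq_{iI}q_{iJ}.
\]

The equations $K\Pi=\Pi K=\Delta$ contain $Al=-\eta v$ and $A^Tr=-\eta u$, and Jacobi's identity for the minors of an
inverse matrix gives $\adj A=lr^T-\eta C$. In the limit, therefore,
\begin{equation}
Al=0,\qquad A^Tr=0,\qquad \adj A=lr^T .
\label{A}
\end{equation}
Up to terms proportional to $\eta$, the diagonal blocks of $K\Pi=\Pi K=\Delta$, the conditions (\ref{null}) and the
definition of $K$ read
\begin{gather}
u\cdot l=r\cdot v=\Delta,\qquad vr^T+AC=lu^T+CA=\Delta\,{\bf 1},\label{lin1}\\
\psi_i\,(l+r)\cdot q_i+q_i^TCq_i=0,\label{lin2}\\
u_I+v_I=2g_{0I}+2\sum_i\mu_i\psi_iq_{iI},\label{lin3}
\end{gather}
with $u_I-v_I=2F_{0I}$. These equations are linear in the oscillating quantities $u,v,C,\Delta,\psi_i$ and have slow
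coefficients. By (\ref{slow}) they hold for the averages. For the same reason $\av{\Pi k_i}=\av\Pi\av{k_i}$ and
$\av{J_i}=\av{\mu_i}\av\Theta\av{k_i}$.

Now let all symbols denote averages. By (\ref{bounds}) $\Delta>0$, so $l$ and $r$ are nonzero. Then (\ref{A}) shows that $A$
has rank two and that $r$ spans its left kernel. From (\ref{lin1}), $u^TCA=(\Delta-u\cdot l)u^T=0$. There is therefore a
number $\hat e$ with $u^TC=-\hat e\,r^T$, and
\begin{equation}
\hat K=\begin{pmatrix}\hat e&u^T\\ v&A\end{pmatrix}
\quad\mbox{satisfies}\quad
\hat K\Pi=\Delta,\quad \det\hat K=-u^T(\adj A)v=-\Delta^2 .
\label{Khat}
\end{equation}
Thus the averaged $\Delta$ and $\Pi$ are related to $\hat K$ exactly as in (\ref{K}). Only the first entry of $\hat K$ can differ
from that of $g+F+\sum_i\mu_ik_ik_i^T$, so
\begin{equation}
\hat K=g+F+\sum_{i\leq n}\mu_ik_ik_i^T+\mu\,kk^T,\qquad \mu=\hat e-g_{00}-\sum_{i\leq n}\mu_i\psi_i^2 .
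\label{mu}
\end{equation}
Condition (\ref{null}) holds for the $k_i$ by (\ref{lin2}), and for $k$ because $\eta=0$.

It remains to show that $\mu\geq0$. Before averaging, (\ref{cone}) says that $h-\frac12\Delta$ is the Euclidean length of the vector
\[
\left(\tfrac12\Delta,\ \vec V,\ \sqrt{\mu_1}\,\xi\cdot\Pi k_1,\ \dots,\ \sqrt{\mu_n}\,\xi\cdot\Pi k_n\right).
\]
Each component averages to the same expression in the averaged variables, and the average of a length is at least the
length of the average. On the other hand, the averaged variables satisfy (\ref{cone}) with the additional term
$\mu(\xi\cdot\Pi k)^2$. This term is therefore nonnegative. Since $\Pi k\neq0$ and the frame is arbitrary, $\mu\geq0$, which
completes the proof.

If the train consists of exact solutions then the conservation laws (\ref{beam}) for $i\leq n$, and $\nabla_\mu T^{\mu\nu}=0$,
pass to the averages because they are linear in $F,\Pi,k_i,J_i$. If the averaged field is $C^1$, (\ref{noether}) then gives
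$k_\nu\nabla_\mu J^\mu_{n+1}=0$. Thus {\em the average solves the $(n+1)$-beam equations}, and the argument can be repeated.

I will say that radiation is {\em scale separated} if it is a family of Born-Infeld fields, depending on wavelengths
$\epsilon_1\ll\epsilon_2\ll\dots\ll\epsilon_N$, for which each of the successive limits
$\epsilon_1\to0,\dots,\epsilon_N\to0$ is that of a wave train. The fronts and the amplitude of each train may depend on all of the
longer waves. By induction, the average of scale separated radiation is an $N$-beam state.

Suppose now that $\av{\vec E}=\av{\vec B}=0$. The final state then has $F=0$, so $\Theta=\Delta K^{-1}$. Equation (\ref{null}) gives
\begin{equation}
\Theta^\mu{}_\mu=\Theta^{\mu\nu}K_{\mu\nu}=4\Delta,\qquad
\det(\Theta^\mu{}_\nu)=\Delta^4\frac{\det g}{\det K}=\Delta^2 .
\end{equation}
Eliminating $\Delta$ shows that {\em all scale separated radiation with vanishing mean field obeys} (\ref{main}).

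This radiation automatically meets the late time condition of \cite{Vo}. Every term of $\Omega^{\mu\nu}F_{\mu\nu}$ has a slow
factor, either $r-l$ or $F_{IJ}$, so its average is its value in the final state, which is zero. Hence
$\av{\vec E\cdot\vec D}=\av{\vec B\cdot\vec H}$, and this becomes $\av{E^2}\simeq\av{B^2}$ when the fields are weak.

Next consider a homogeneous and isotropic universe, and let $\rho$ and $P$ denote the averaged density and pressure.
Then $\Theta^\mu{}_\nu=\diag(1+\rho,1-P,1-P,1-P)$ and (\ref{main}) gives
\begin{equation}
(4+\rho-3P)^2=16(1+\rho)(1-P)^3 .
\label{eos}
\end{equation}
Since $\Theta$ is Lorentzian, $P<1$. The wave fronts move with speed $c$, where $c^2=(1-P)/(1+\rho)$, and in terms of $c$
equation (\ref{main}) reads
\begin{equation}
\rho=\frac{1+3c^2}{4c^3}-1,\qquad P=1-\frac{1+3c^2}{4c},\qquad w=\frac{c^2(3c-1)}{1+c+4c^2}.
\label{param}
\end{equation}
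The density is a decreasing function of $c$, so each $\rho>0$ determines one value of $c$, with $0<c<1$.
Energy conservation, $d\rho=-3(\rho+P)\,da/a$, becomes
\begin{equation}
\frac{da}{a}=\frac{(1+c^2)\,dc}{c(1-c^2)(1+3c^2)}.
\end{equation}
This integrates to
\begin{equation}
a^4(c^{-2}-1)(c^{-2}+3)=4a_*^4 ,
\label{int}
\end{equation}
where $a_*$ is a constant. With $\sigma=\sqrt{1+a_*^4/a^4}$ we have $c^{-2}=2\sigma-1$, and the complete history is
\begin{equation}
\rho(a)=\tfrac12(\sigma+1)\sqrt{2\sigma-1}-1,\qquad P(a)=1-\frac{\sigma+1}{2\sqrt{2\sigma-1}} .
\label{history}
\end{equation}

At late times $\rho\simeq3a_*^4/4a^4$ and
\begin{equation}
w=\tfrac13-\tfrac49\rho+O(\rho^2).
\label{weak}
\end{equation}
Going back in time, $w$ decreases and passes through zero at $c=1/3$, where $\rho=8$. It has a minimum, $w\simeq-0.012$, at the
root $c\simeq0.205$ of $6c^3+3c^2+4c=1$, and it tends to zero as $a\to0$. For $a\ll a_*$
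\begin{equation}
\rho\simeq\frac{a_*^3}{\sqrt2\,a^3}.
\end{equation}
Thus, by the Friedmann equation, a flat universe filled with this radiation leaves the initial singularity with
$a\propto t^{2/3}$ and approaches $a\propto t^{1/2}$ only for $a\gg a_*$.

The coefficient in (\ref{weak}) can be compared with an independent calculation. For a weak Gaussian field, with six independent
components of variance $\rho/3$, we have $\frac14\av{(B^2-E^2)^2}=\av{(\vec E\cdot\vec B)^2}=\rho^2/3$. Equation (\ref{trace}) then
gives $\rho-3P\simeq\frac43\rho^2$, in agreement with (\ref{weak}).

The history (\ref{history}) is realized by an exact solution of the $4$-beam equations. Let $\vec n_i$ be unit vectors that point to the
vertices of a regular tetrahedron, so that $\sum\vec n_i=0$ and $\sum\vec n_i\vec n_i^{\,T}=\frac43{\bf 1}$. Take
\begin{equation}
F=0,\qquad \phi_i=\vec n_i\cdot\vec x-\int\frac{c\,dt}{a},\qquad \mu_i=\frac{3a^2}{16}(c^{-2}-1).
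\label{tetra}
\end{equation}
In the comoving orthonormal frame $K=\frac14(c^{-2}+3)\diag(-c^2,1,1,1)$. Hence (\ref{null}) holds, and $\nabla_\mu J_i^\mu=0$ reduces to
(\ref{int}). The four covectors $k_i$ are linearly independent.

One may ask whether such states really are averages of regular Born-Infeld fields when $\rho$ is large. I will answer this in flat
spacetime, which describes an averaging region that is small compared to the radius of curvature.

\begin{quote}\em
Every constant beam state with linearly independent $k_i$ and positive $\mu_i$ is the average of bounded, scale separated
Born-Infeld fields that satisfy the field equations and energy-momentum conservation to leading order in the wavelengths.
\end{quote}
``To leading order'' means that $dF$, $\partial_\mu\Omega^{\mu\nu}$ and $\partial_\mu T^{\mu\nu}$ tend to zero in the norm of
$W^{-1,2}$ on a bounded region. For an arbitrary oscillation of fixed amplitude they would remain of order one in this norm.

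Start with an $(n+1)$-beam state and put $k=k_{n+1}$. Two null covectors of a Lorentzian metric that are not parallel are not
orthogonal, so $(l+r)\cdot q_i\neq0$. Hold $A,l,r,q_i$ and $\mu_1,\dots,\mu_n$ fixed. For any $u$ and $v$ with
$u\cdot l=r\cdot v=\Delta\neq0$, equations (\ref{lin1}) are solved by
\begin{equation}
C=\Delta^{-1}(\Delta{\bf 1}-lu^T)A^+(\Delta{\bf 1}-vr^T)+\kappa\,lr^T ,
\end{equation}
where $AA^+A=A$ and $\kappa$ is arbitrary. The solutions of (\ref{lin1}) therefore form a linear space of dimension at least six.
Equation (\ref{lin2}) determines the $\psi_i$, equation (\ref{lin3}) imposes three conditions, and fixing $h-\frac12\Delta$
imposes one more. There is thus a straight line of solutions, through the given state, on which $h-\frac12\Delta$ is constant.

Wherever $\Delta>0$ on this line, (\ref{Khat}) and (\ref{mu}) define a continuous function $\mu$. Consider the largest interval
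around the given state on which $\Delta>0$ and $\mu>0$. Its points are beam states, so $h\leq2(h-\frac12\Delta)$ is bounded on it.
By the results of Section 2, $K$ and $\Pi$ are bounded there and $\Delta$ is bounded away from zero. The interval is therefore
finite, and $\mu=0$ at both ends. The ends are $n$-beam states with the same values of (\ref{normal}), and the given state lies between them.
Alternating them in layers normal to $k$, with the appropriate volume fractions, gives a wave train with the required average.

The remaining $k_i$ have changed only by multiples of $k$. They are still independent, so the construction can be repeated inside
each layer until no beams are left. For (\ref{tetra}) this gives nested layers of sixteen regular Born-Infeld fields.
In each step the change in $F$, $\Omega$ or $T$ is a sum of terms $\chi(x)f(k\cdot x/\epsilon)Z$. Here $\chi$ is the characteristic function of a layer from the
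previous step, $f$ is periodic with mean zero, and $Z$ is a constant tensor. The derivative of $f$ drops out of the conservation laws because
(\ref{normal}) does not jump. Replacing $\chi$ by a smooth function costs an arbitrarily small error in $L^2$, and hence in the
$W^{-1,2}$ norm of the derivatives. The remaining term, proportional to $f\,\partial\chi$, is bounded and tends weakly to zero, so it tends to zero in
$W^{-1,2}$ by Rellich's theorem. This proves the statement.

Finally, consider two opposed trains. In this case the Born-Infeld equations have simple exact solutions for any $a(t)$
(colliding plane waves in flat spacetime were treated in \cite{BC}). Let $\vec m_1$ and $\vec m_2$ be arbitrary functions whose values are unit
vectors in the $xy$ plane, let $Q$ be a constant, and set
\begin{equation}
\begin{split}
\vec D&=\frac{Q}{2a^2}\left[\vec m_1(z-\tau)+\vec m_2(z+\tau)\right],\\
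\vec B&=\frac{Q}{2a^2}\,\hat z\times\left[\vec m_1(z-\tau)-\vec m_2(z+\tau)\right].
\end{split}
\label{exact}
\end{equation}
Since $|\vec m_1|=|\vec m_2|=1$ we have $\vec S=0$ and $h=\sqrt{1+Q^2/a^4}$ everywhere. Then (\ref{const}) gives $\vec E=\vec D/h$ and
$\vec H=\vec B/h$, and (\ref{max}) is satisfied if $d\tau/dt=1/(ah)$. From (\ref{trace})
\begin{equation}
\rho=\sqrt{1+Q^2/a^4}-1,\qquad w=\frac{1-\rho}{3(1+\rho)} .
\label{two}
\end{equation}
This equation of state is known for magnetic universes and for homogeneous non-Abelian fields \cite{No,Dy}. Here it is produced by radiation of
arbitrarily short wavelength.

For circular polarization, $\vec m_j(\zeta)=(\cos(\zeta/\epsilon_j),\sin(\zeta/\epsilon_j),0)$ with $\epsilon_1\neq\epsilon_2$, the mean field vanishes and
\begin{equation}
\av{\Theta^\mu{}_\nu}=\diag\left(h,\ \tfrac12(h+h^{-1}),\ \tfrac12(h+h^{-1}),\ h^{-1}\right).
\end{equation}
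This satisfies (\ref{main}) at every amplitude. These solutions also have $\av{D^2}=\av{B^2}$ at all times, for which the approximation of \cite{Vo}
gives exactly $w=1/3$, whereas (\ref{two}) tends to $-1/3$. The omission of $\vec E\cdot\vec B$ is not the cause of the difference.
If $\vec m_1$ and $\vec m_2$ are independent square waves of mean zero, with values $\pm\hat x$, then $\vec E\cdot\vec B=0$ and $\av{D^2}=\av{B^2}$.
In this case (\ref{exact}) is a weak solution, obeying (\ref{two}), for the Lagrangian of \cite{Vo} as well as for (\ref{L}).

If the axis and the phases in (\ref{exact}) are chosen at random, the ensemble is homogeneous and isotropic and satisfies the
Tolman-Ehrenfest conditions. It obeys (\ref{two}) and not (\ref{eos}), because (\ref{main}) is nonlinear and applies to the local
average in each realization. Those conditions, imposed on an ensemble, therefore do not determine $w$. Some assumption about
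which waves overlap, such as the one made here, is needed.

\section*{Conclusion}
In this paper I averaged Born-Infeld radiation made of crossing wave trains with widely separated wavelengths, without
factorizing nonlinear averages or expanding in the amplitude. I showed that the averaged field is described by the Lagrangian
\begin{equation}
L=1-\sqrt{\det\Big(g+F+\sum_i\mu_i\,d\phi_i\otimes d\phi_i\Big)\Big/\det g}\; .
\end{equation}
When the mean field vanishes this gives (\ref{main}), whatever the number, directions and waveforms of the trains.
Isotropic radiation of this type follows (\ref{history}). It has $\av{E^2}\simeq\av{B^2}$ at late times, but $w$ is close to $1/3$ only while
$\rho\ll1$, and the early universe expands as if it were filled with dust.

The averaging result holds for every family of exact solutions that meets the stated assumptions. I gave exact solutions for two
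trains. For isotropic radiation I constructed the fields only locally and to leading order in the wavelengths, and I have not proved that
they can be corrected to exact solutions or that they are stable. Radiation in which waves of comparable wavelength travel in many
directions, such as a thermal bath, is not covered, although the Gaussian calculation shows agreement in the first correction to $w$.

\end{document}
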